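\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{quesE}{Question E}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\HX}{\mathrm{HX}}
\newcommand{\CX}{\mathrm{CX}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BiG}{\mathbf{Bi}(G)}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caG}{\mathcal{G}}
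\newcommand{\caK}{\mathcal{K}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Ends of t.d.l.c.~groups without compact generation]{Ends of totally disconnected locally compact groups: Specker's formula without compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the ends of a totally disconnected locally compact (t.d.l.c.) group~$G$ which need not be compactly generated. Firstly, the formula of Specker type proved by Castellano, Marchionna and Weigel for compactly generated groups is shown to hold for every~$G$, and as an equality of cardinal numbers. Secondly, as the main step towards this formula, Stallings' decomposition theorem is extended to all t.d.l.c.~groups. Finally, we determine the infinitely-ended groups for which a permutation module $\Q[G/\caO]$, with $\caO$ compact open, has finite-dimensional first cohomology, and we identify the cohomology of the standard bimodule with coarse cohomology in every degree. The appendix treats locally compact groups that are not totally disconnected.
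\end{abstract}
\maketitle

\section{Introduction}
The number of ends $e(G)$ of a finitely generated group is defined geometrically, but E.~Specker~\cite[Satz~IV]{sp49} showed that it can be read off from the cohomology of~$G$ with coefficients in~$\Z[G]$. I.~Castellano, B.~Marchionna and T.~Weigel~\cite[Theorem~A]{cmw} carried this over to totally disconnected locally compact (= t.d.l.c.) groups. They proved that
\begin{equation}\label{eq:cmw}
e(G)=1-\dim_\Q\dH^0(G,\BiG)+\dim_\Q\dH^1(G,\BiG)
\end{equation}
holds in $\Z_{\geq0}\cup\{\infty\}$ whenever $G$ is \emph{compactly generated}. Here $\dH^\bullet$ is rational discrete cohomology and $\BiG$ is the standard bimodule (cf.~\cite{cw} and Section~\ref{ss:coh}).

Both sides of~\eqref{eq:cmw} make sense for every t.d.l.c.~group. In this generality the space of ends need not be metrisable, and its size is measured by a cardinal number, the \emph{end weight}~$w(G)$ (cf.~\cite{cor} and Section~\ref{ss:ends}). It equals $e(G)$ if this is finite, and otherwise it is the number of clopen sets of ends. Our main result removes the hypothesis from~\eqref{eq:cmw} and makes the formula exact when both sides are infinite.

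\begin{thmA}[cf.~Theorem~\ref{thm:specker}]
For every t.d.l.c.~group $G$ one has the equality of cardinal numbers
\[
w(G)=1-\dim_\Q\dH^0(G,\BiG)+\dim_\Q\dH^1(G,\BiG).
\]
\end{thmA}

The proof in~\cite{cmw} uses a Cayley--Abels graph, and the fact that almost invariant functions are linear combinations of characteristic functions. Neither is available in general, as one already sees for $G=\Q_p$. A short argument still gives the formula when one side is finite (cf.~Proposition~\ref{prop:count}). To compare the infinite cardinals we need the structure of the groups involved, and most of the paper is devoted to it.

\begin{thmB}[cf.~Theorem~\ref{thm:split}]
For every t.d.l.c.~group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\dH^1(G,\BiG)\neq0$;
\item[(ii)] $G$ has more than one end;
\item[(iii)] $G$ splits over a compact open subgroup, or $G$ is the union of a strictly increasing sequence of compact open subgroups.
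\end{itemize}
\end{thmB}

For finitely generated groups this is Stallings' theorem~\cite{sta}. For compactly generated groups (ii)$\Leftrightarrow$(iii) is due to H.~Abels~\cite{ab}, and the equivalence with~(i) to I.~Castellano~\cite[Theorem~A*]{cast}. For arbitrary discrete groups it is due to W.~Dicks and M.~Dunwoody~\cite[Theorem~IV.6.10]{dd}. The common generalisation is recorded as conjectural by Y.~Cornulier~\cite[\S1.5]{cor}, who settled the locally elliptic case; we use his result (cf.~Fact~\ref{fact:holt}).

Two ideas in the proof come from the Almost Stability Theorem~\cite[Chapter~III]{dd}: to work with a whole almost equality class, and to exhaust the group by countable steps. Nested sets are found by minimising a norm, lexicographically as in G.~Bergman's paper~\cite{berg}, after a first minimisation with summable real weights. We also use gate projections onto subcubes. Gate projections feature in the recent preprint~\cite{gate} on Kropholler's conjecture as well, but no result from there is needed.

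The module $\BiG$ is the direct limit of the modules $\Q[G/\caO]$, with $\caO$ compact open. One may ask whether a single one of them detects that $G$ has infinitely many ends. There is exactly one family of exceptions, which contains~$\mathrm{SL}_2(\Q_p)$.

\begin{thmC}[cf.~Theorem~\ref{thm:level}]
Let $G$ be a t.d.l.c.~group with infinitely many ends, and let $\caO$ be a compact open subgroup. Then $\dH^1(G,\Q[G/\caO])$ is finite-dimensional if and only if $G$ acts properly and cocompactly on a locally finite tree~$T$, and transitively on~$\partial T$. In this case the dimension is $|\caO\backslash\partial T|-1$.
\end{thmC}

This also corrects an intermediate statement of~\cite{cmw} (cf.~Remark~\ref{rem:cmw}). The starting point for all of the above is an elementary description of the cohomology in every degree, which is known for countable discrete groups (cf.~\cite{mar}).

\begin{thmD}[cf.~Theorem~\ref{thm:coarse}]
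For every t.d.l.c.~group $G$ and every $n\geq0$, the space $\dH^n(G,\BiG)$ is isomorphic to Roe's coarse cohomology $\HX^n(G;\Q)$. In particular, it is a quasi-isometry invariant of compactly generated t.d.l.c.~groups.
\end{thmD}

Theorem~C suggests the following question, which we leave open. For discrete groups the answer is affirmative by a theorem of F.~T.~Farrell~\cite{far}; see also~\cite{mar}.

\begin{quesE}
Let $G$ be a t.d.l.c.~group of type $\mathrm{FP}$ over $\Q$, and let $n$ be minimal with $\dH^n(G,\BiG)\neq0$. Assume that $\dH^n(G,\Q[G/\caO])$ is finite-dimensional for every compact open subgroup~$\caO$. Is $\dH^j(G,\BiG)=0$ for all $j>n$?
\end{quesE}

\section{Preliminaries}
Except in the appendix, $G$ denotes a t.d.l.c.~group.

\subsection{Cuts}
By a \emph{pair} we mean a set with two elements. A $G$-set $N$ is \emph{proper on pairs} if points have open stabilisers and pairs have compact stabilisers. Compact subgroups then have finite orbits on~$N$.

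For $B\subseteq N$ put $B^+=B$ and $B^-=N\setminus B$. The set $B$ \emph{separates} a pair if it contains exactly one of its points. Given $Z\subseteq N$, we say that $B$ is \emph{constant on}~$Z$ if it separates no pair in~$Z$, and that $B$ \emph{divides}~$Z$ if $Z\cap B^+$ and $Z\cap B^-$ are both infinite. For a $G$-orbit $E$ of pairs, let $n_E(B)$ be the number of members of $E$ separated by~$B$. We call $B$ a \emph{cut} if $n_E(B)<\infty$ for every~$E$. The cuts form a $G$-invariant Boolean algebra. For $x,y\in N$ put
\[
\Sigma_B(x,y)=\{g\in G\mid gB\text{ contains exactly one of }x,y\}
\]
if $x\neq y$, and $\Sigma_B(x,x)=\emptyset$.

\begin{fact}\label{fact:cut}
Let $N$ be proper on pairs, and let $B,C\subseteq N$.
\begin{itemize}
\item[(i)] $B$ is a cut if and only if $\Sigma_B(x,y)$ is compact for all $x,y\in N$. It suffices to check this for the edges $\{x,y\}$ of a connected graph with vertex set~$N$.
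\item[(ii)] Let $m_E$ be the number of members of the orbit $E$ with one point in $B\cap C$ and the other outside $B\cup C$. Then
\begin{equation}\label{eq:uncross}
n_E(B\setminus C)+n_E(C\setminus B)+2m_E=n_E(B)+n_E(C).
\end{equation}
\end{itemize}
\end{fact}
\begin{proof}
If $\{x,y\}\in E$, then $\Sigma_B(x,y)$ is a union of $n_E(B)$ cosets of the compact open stabiliser of $\{x,y\}$. Moreover, $\Sigma_B(x,z)\subseteq\Sigma_B(x,y)\cup\Sigma_B(y,z)$. This gives~(i). For~(ii), each pair contributes equally to the two sides.
\end{proof}

\subsection{Trees}\label{ss:trees}
The four sets $B^\pm\cap C^\pm$ are the \emph{corners} of $B$ and~$C$. The sets $B$ and $C$ are \emph{nested} if some corner is empty. A \emph{tree cut} is a cut $B\neq\emptyset,N$ which is nested with all its translates. A \emph{half-tree} of a tree $T$ is the vertex set of one of the two components obtained by deleting an edge.

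\begin{fact}\label{fact:tree}
Let $N$ be proper on pairs.
\begin{itemize}
\item[(i)] For every tree cut $B$ of $N$ there are a $G$-tree $T$ and a $G$-map $\nu\colon N\to V(T)$ such that taking preimages is a bijection from the half-trees of $T$ onto $\{gB^\pm\mid g\in G\}$. The tree has one orbit of edges, and edge stabilisers are compact open.
\item[(ii)] If $T$ is a $G$-tree with compact edge stabilisers, then the preimage of a half-tree under a $G$-map $\nu\colon N\to V(T)$ is a cut which is nested with all its translates.
\end{itemize}
\end{fact}
\begin{proof}
(i) Choose $x\in B$ and $y\notin B$, and let $u\in G_x\cap G_y$. Since $B$ and $uB$ are nested, and both contain $x$ but not~$y$, one of them contains the other. As $u$ has finite orbits, $uB=B$. So the stabiliser of $\{B^+,B^-\}$ is open. It is compact because it lies in $\Sigma_B(x,y)$. By Fact~\ref{fact:cut}(i), every pair is separated by only finitely many translates of~$B$. Now take for $T$ Dunwoody's structure tree of this nested family (cf.~\cite[\S II.1]{dd}).

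(ii) If $B$ is this preimage, then $\Sigma_B(x,y)$ consists of the elements which carry the deleted edge into the geodesic $[\nu(x),\nu(y)]$, and so it is compact.
\end{proof}

One says that $G$ \emph{splits over a compact open subgroup} if it acts without inversions on a tree~$T$ with one orbit of edges, compact open edge stabilisers, and no vertex of valency one. By Bass--Serre theory, this means that $G$ is a non-trivial amalgam or an HNN extension over a compact open subgroup. In this situation every half-tree contains a ray, hence infinitely many vertices from each orbit. Every compact open subgroup~$K$ fixes a vertex, which gives a $G$-map
\begin{equation}\label{eq:rho}
\rho\colon G/K\longrightarrow V(T).
\end{equation}
The preimage under $\rho$ of every half-tree is an infinite cut.

\subsection{Ends}\label{ss:ends}
Let $K$ be a compact open subgroup and put $X=G/K$. Denote by $\caB(G)$ the Boolean algebra of cuts of $X$ modulo finite sets. Call $A\subseteq G$ \emph{almost invariant} if $AC\setminus A$ is relatively compact for every compact $C\subseteq G$. The map $A\mapsto AK/K$ identifies the algebra of almost invariant sets modulo relatively compact sets with~$\caB(G)$, which is therefore independent of~$K$.

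Following~\cite{sp50} and~\cite{cor}, the \emph{space of ends} of $G$ is the Stone dual of $\caB(G)$, and the \emph{end weight} is $w(G)=\dim_{\F_2}\caB(G)$. We write $e(G)\in\Z_{\geq0}\cup\{\infty\}$ for the number of ends, i.e., the supremum of the sizes of finite families of pairwise disjoint infinite cuts. Thus $w(G)=e(G)$ if $e(G)<\infty$, and $w(G)=|\caB(G)|$ otherwise.

If $G$ is compactly generated, then $X$ is the vertex set of a \emph{Cayley--Abels graph}, i.e., of a connected locally finite $G$-invariant graph (cf.~\cite{km}). By Fact~\ref{fact:cut}(i), the cuts are the sets which separate finitely many edges. So $e(G)$ is the number of ends of this graph, as in~\cite{cmw}. In this case every cut has an open stabiliser, since it is determined by the edges it separates and by whether it contains~$K$.

\begin{example}\label{ex:shell}
Let $G$ be the union of compact open subgroups $K_0\lneq K_1\lneq\cdots$ with $K\leq K_0$. If $c\in K_j$ and $h\notin K_j$, then $h$ and $hc$ lie in the same set $K_{i+1}\setminus K_i$. Hence every union of sets of the form $(K_{i+1}\setminus K_i)/K$ is a $K_0$-invariant cut. In particular $w(G)=2^{\aleph_0}$, and there are infinitely many pairwise disjoint infinite $K_0$-invariant cuts.
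\end{example}

The group $G$ is \emph{locally elliptic} if every compact subset lies in a compact open subgroup. The groups in Example~\ref{ex:shell} are precisely the non-compact $\sigma$-compact locally elliptic ones. The next result extends a theorem of D.~Holt on locally finite groups.

\begin{fact}[{\cite[\S1.5]{cor}}]\label{fact:holt}
A locally elliptic group which is not $\sigma$-compact has exactly one end.
\end{fact}

\subsection{Rational discrete cohomology}\label{ss:coh}
A left $\Q[G]$-module is \emph{discrete} if its elements have open stabilisers, and the functors $\dH^n(G,-)$ are the right derived functors of $\Hom_G(\Q,-)$ on discrete modules. We need two facts from~\cite[Proposition~3.2 and \S4.7]{cw}. Permutation modules with compact open stabilisers are projective. The left module $\BiG$ is isomorphic to the space $C_c(G,\Q)$ of compactly supported locally constant functions, with $(gf)(h)=f(g^{-1}h)$.

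For a compact subgroup $\caO$, let $C_c(G/\caO,\Q)$ be the submodule of right $\caO$-invariant functions. It is isomorphic to $\BiG$ if $\caO=1$, and to $\Q[G/\caO]$ if $\caO$ is open.

\section{Cohomology and coarse cochains}
Let $X=G/K$ be as in Section~\ref{ss:ends}. Denote by $\CX^n$ the space of functions $X^{n+1}\to\Q$ whose support meets every $G$-orbit in a finite set. With the simplicial coboundary~$\delta$, this is the complex of coarse cochains~\cite[Chapter~5]{roe} for the coarse structure on $X$ whose controlled sets are the subsets of finite unions of $G$-orbits in~$X^2$. The projection $G\to X$ is a coarse equivalence for the left coarse structure on~$G$, so the cohomology of this complex is $\HX^\bullet(G;\Q)$. If $G$ is compactly generated, the coarse structure on $X$ is that of a Cayley--Abels graph. Coarse cohomology is invariant under coarse equivalences, so Theorem~D is the case $\caO=1$ of the following.

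\begin{thm}\label{thm:coarse}
For every compact subgroup $\caO$ of $G$ and every $n\geq0$ one has
\[
\dH^n(G,C_c(G/\caO,\Q))\cong\mathrm{H}^n\big((\CX^\bullet)^\caO\big).
\]
\end{thm}
\begin{proof}
The modules $\Q[X^{n+1}]$ with the simplicial boundary form a projective resolution of~$\Q$. The $G$-maps $F$ from $\Q[X^{n+1}]$ to the space of all functions on~$G$ correspond bijectively to the functions $\phi$ on $X^{n+1}$, by the rule
\[
F(\sigma)(h)=\phi(h^{-1}\sigma),\qquad \sigma\in X^{n+1},\ h\in G.
\]
This correspondence commutes with coboundaries. The function $F(\sigma)$ is constant on the compact open cosets $G_\sigma h$, which are in bijection with the points of the orbit~$G\sigma$. So $F$ has values in $C_c(G,\Q)$ if and only if $\phi\in\CX^n$. All its values are right $\caO$-invariant if and only if $\phi$ is $\caO$-invariant.
\end{proof}

Let $\caA=\{f\colon X\to\Q\mid\delta f\in\CX^1\}$, and let $\caA_0=\CX^0$ be the subspace of finitely supported functions. A set is a cut if and only if its characteristic function lies in~$\caA$. For $f\in\caA$ and $S\subseteq\Q$, the set $f^{-1}(S)$ is a cut. Given a compact subgroup~$\caO$, let $e(G,\caO)$ be the supremum of the sizes of finite families of pairwise disjoint infinite $\caO$-invariant cuts. Thus $e(G,1)=e(G)$.

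\begin{prop}\label{prop:count}
Let $\caO$ be a compact subgroup of $G$, and put $V=C_c(G/\caO,\Q)$. Then, as cardinal numbers,
\begin{equation}\label{eq:count}
1-\dim_\Q\dH^0(G,V)+\dim_\Q\dH^1(G,V)=\dim_\Q\caA^\caO/\caA_0^\caO.
\end{equation}
This number equals $e(G,\caO)$ if $e(G,\caO)<\infty$, and it is infinite otherwise.
\end{prop}
\begin{proof}
Every cocycle in $\CX^1$ has the form $\delta f$, where $f\in\caA$ is unique up to a constant. If $\delta f$ is $\caO$-invariant and $u\in\caO$, then $uf-f$ is constant. Summing over a finite $u$-orbit shows that this constant is zero. By Theorem~\ref{thm:coarse}, one therefore has an exact sequence
\[
0\to\dH^0(G,V)\to\Q\to\caA^\caO/\caA_0^\caO\to\dH^1(G,V)\to0,
\]
where $\Q$ stands for the constant functions. This proves~\eqref{eq:count}.

The characteristic functions of pairwise disjoint infinite cuts are linearly independent modulo~$\caA_0$, so the dimension is at least $e=e(G,\caO)$. Suppose that $e<\infty$, and choose pairwise disjoint infinite $\caO$-invariant cuts $A_1,\dots,A_e$. By maximality, their union is cofinite, and no $\caO$-invariant cut divides any~$A_i$. Let $f\in\caA^\caO$. If $f(A_i)$ were infinite, some $f^{-1}(S)$ would divide~$A_i$. So $f$ has finitely many fibres in~$A_i$, and only one of them is infinite. Hence, modulo $\caA_0^\caO$, the function $f$ is a linear combination of the characteristic functions of the~$A_i$.
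\end{proof}

\section{Splittings of t.d.l.c.~groups with more than one end}
In Sections~\ref{ss:class}--\ref{ss:extend} we assume that $G$ has more than one end and is not locally elliptic. We construct a tree cut for a $\sigma$-compact open subgroup, and then extend it to larger and larger subgroups.

\subsection{An almost equality class}\label{ss:class}
\begin{lem}\label{lem:start}
There are a compact open subgroup $K$, a compactly generated subgroup $G_0\geq K$, and a $K$-invariant cut $A$ of $G/K$ which divides $G_0/K$.
\end{lem}
\begin{proof}
Let $U$ be a compact open subgroup, and let $A'$ be a cut which divides~$G/U$. Choose a non-compact compactly generated subgroup $H\geq U$. Each set $gH/U$ carries a translate of a fixed Cayley--Abels graph of~$H$, and the edges of all these graphs form finitely many $G$-orbits. So $A'$ is constant on all but finitely many of the infinite sets $gH/U$. Therefore some $g_1H/U$ has infinite intersection with~$A'$, and some $g_2H/U$ has infinite intersection with its complement. Then $A'$ divides $G_0/U$, where $G_0=\langle H,g_1,g_2\rangle$.

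Since $G_0$ is compactly generated, $A'\cap G_0/U$ is invariant under an open subgroup $K\leq U$. So $KA'$ agrees with $A'$ on $G_0/U$. Every pair separated by $KA'$ is a $K$-translate of a pair separated by~$A'$, and $K$ has finite orbits. Hence $KA'$ is a cut. Let $A$ be its preimage in~$G/K$.
\end{proof}

Fix $K$, $G_0$ and $A$ as in Lemma~\ref{lem:start}. Put $X=G/K$ and
\[
o=\{gK\in X\mid K\in gA\},\qquad M=\{m\subseteq X\mid m\sd o\text{ is finite}\}.
\]
For $h\in G$ one has $ho=\{gK\mid hK\in gA\}$. Thus $K$ fixes~$o$, and $o\sd ho=\Sigma_A(K,hK)/K$ is finite. So $M$ is a $G$-set with open stabilisers. The stabiliser of a pair $\{m,m'\}$ preserves the finite non-empty set $m\sd m'\subseteq X$. Hence $M$ is proper on pairs, although point stabilisers need not be compact.

The set $\widehat A=\{m\in M\mid K\in m\}$ is a cut of~$M$, because $\Sigma_{\widehat A}(m,m')/K=m\sd m'$. One has $ho\in\widehat A$ if and only if $hK\in A$.

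A subgroup $H\geq K$ is called \emph{saturated} if $o\sd ho\subseteq H/K$ for all $h\in H$. In this case
\[
M_H=\{m\in M\mid m\sd o\subseteq H/K\}
\]
is an $H$-set, which is countable if $H$ is $\sigma$-compact. Cuts of $M_H$ always refer to the action of~$H$. Note that $G$ is saturated and $M_G=M$.

\begin{lem}\label{lem:sat}
\begin{itemize}
\item[(i)] A subgroup generated by saturated subgroups is saturated.
\item[(ii)] Every countable subset of $G$ lies in a $\sigma$-compact saturated subgroup.
\item[(iii)] If $H$ is saturated and $B$ is a tree cut of $M_H$, then $hB\neq B^-$ for all $h\in H$.
\end{itemize}
\end{lem}
\begin{proof}
(i) This follows from $o\sd gho\subseteq(o\sd go)\cup g(o\sd ho)$.

(ii) Let $H_0$ be generated by $K$ and the given set. Let $H_{i+1}$ be generated by $H_i$ and the countably many cosets which belong to $o\sd ho$ for some $h\in H_i$. Then $\bigcup_iH_i$ is as required.

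(iii) If $hB=B^-$, then $h$ lies in a compact subgroup by Fact~\ref{fact:tree}(i). The union of the finitely many sets $h^jo$, $j\in\Z$, is a point of $M_H$ fixed by~$h$. It can lie neither in $B$ nor in~$B^-$, which is absurd.
\end{proof}

For a saturated subgroup $H$, an \emph{$H$-block} is a subset $Q=gH/K$ of~$X$. Put
\[
M_Q=gM_H=\{m\in M\mid m\sd go\subseteq Q\}.
\]
The \emph{gate projection} $\pi_Q\colon M\to M_Q$ sends $m$ to the unique element of $M_Q$ with the same intersection with~$Q$. One has $\pi_{hQ}(hm)=h\pi_Q(m)$ for all $h\in G$, and $\pi_Q(m)=\pi_Q(m')$ if and only if $m\sd m'$ is disjoint from~$Q$.

\subsection{The $\sigma$-compact step}
\begin{prop}\label{prop:base}
Let $H$ be a $\sigma$-compact saturated subgroup containing~$G_0$. Then $M_H$ has a tree cut $B$ such that the set
$B^\flat=\{hK\in H/K\mid ho\in B\}$ divides~$H/K$.
\end{prop}
\begin{proof}
Put $Y=G_0/K$, and call $B\subseteq M_H$ \emph{essential} if $B^\flat$ divides $hY$ for some $h\in H$. The cut $\widehat A\cap M_H$ is essential. Let $E_1,E_2,\dots$ be all the $H$-orbits of pairs in~$M_H$. Choose real numbers $c_i>0$ so that the norm
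\[
\|B\|=\sum_i c_i\,n_{E_i}(B)
\]
is finite on $\widehat A\cap M_H$. Sets of finite norm are cuts. The norm and the property of being essential are invariant under $H$ and under complementation. Let $\lambda<\infty$ be the infimum of the norms of essential sets.

We first show that $\lambda$ is attained. Choose essential sets $B_t$ of bounded norm with $\|B_t\|\to\lambda$. After translating, each $B_t^\flat$ divides~$Y$. Fix a Cayley--Abels graph of $G_0$ on~$Y$. Each of its finitely many orbits of edges is either collapsed by $hK\mapsto ho$, or mapped into some $E_i$ with fibres of bounded size, because $M$ is proper on pairs. So the number of edges separated by $B_t^\flat$ is bounded independently of~$t$.

Both $Y\cap B_t^\flat$ and $Y\setminus B_t^\flat$ are infinite and have finitely many components, so both contain a ray. Hence there is an injective path $\gamma_t\colon\Z\to Y$ with one tail in each of them. The set
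\[
J_t=\{j\in\Z\mid B_t^\flat\text{ separates }\{\gamma_t(j),\gamma_t(j+1)\}\}
\]
has odd and bounded cardinality. Pass to a subsequence along which $|J_t|$ is constant, and each gap between consecutive elements of $J_t$ is constant or tends to infinity. The gaps of the second kind break $J_t$ into clusters, and one of these has odd size. Reparametrise $\gamma_t$ so that this cluster starts at~$0$, and translate $\gamma_t$ and $B_t$ by an element of $G_0$ so that $\gamma_t(0)=K$. Along a further subsequence, $\gamma_t$ and $B_t$ converge pointwise to an injective path $\gamma$ and a set~$B$. The edges of $\gamma$ separated by $B^\flat$ are those of the chosen cluster. Their number is odd, so $B^\flat$ divides~$Y$. By Fatou's lemma $\|B\|\leq\lambda$, and so $\|B\|=\lambda$.

Now let $C=hB$ with $h\in H$. For one of the two corners $Z$ contained in~$B$, the set $Z^\flat\cap Y$ is infinite, and this corner is essential. In the same way, each of $B^-$, $C$ and $C^-$ contains an essential corner. Hence two opposite corners are essential. After replacing $C$ by its complement if necessary, these are $B\setminus C$ and $C\setminus B$. By~\eqref{eq:uncross},
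\[
2\lambda\leq\|B\setminus C\|+\|C\setminus B\|=2\lambda-2\sum_ic_i\,m_{E_i}.
\]
So all $m_{E_i}$ vanish. Every pair lies in some $E_i$, so one of the other two corners is empty. Thus $B$ is a tree cut.
\end{proof}

\subsection{Extending tree cuts}\label{ss:extend}
Throughout this section, $H$ and $L$ are saturated subgroups, and
\[
\Gamma=\langle H,L\rangle,\qquad N=\Gamma M_H\cup\Gamma M_L\subseteq M_\Gamma.
\]
Let $\caG$ be the bipartite graph whose vertices are the $H$-blocks and the $L$-blocks in~$\Gamma/K$, two blocks of different types being adjacent if they meet. It is connected. If $Q$ and $Q'$ are adjacent and $gK\in Q\cap Q'$, then
\begin{equation}\label{eq:meet}
go\in M_Q\cap M_{Q'}.
\end{equation}
The following lemma allows one to work with $N$ in place of~$M_\Gamma$.

\begin{lem}\label{lem:stab}
Every $m\in M_\Gamma\setminus N$ has compact stabiliser in~$\Gamma$.
\end{lem}
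\begin{proof}
For a vertex $Q$ of $\caG$ put $D_Q=m\sd\pi_Q(m)$. This is a finite subset of $\Gamma/K$ disjoint from~$Q$, and it is non-empty because $m\notin N$. By~\eqref{eq:meet}, if $Q$ and $Q'$ are adjacent, then $D_Q$ and $D_{Q'}$ agree outside $Q\cup Q'$.

Fix a vertex $Q_*$, and a finite connected subgraph $F$ which contains $Q_*$ and all vertices meeting~$D_{Q_*}$. Then $F$ has the following property.
\begin{itemize}
\item[($*$)] Given a path from a vertex $Q$ to $F$, every $x\in D_Q$ lies in a vertex of this path or of~$F$.
\end{itemize}
Indeed, otherwise one can prolong the path within $F$ to $Q_*$, and conclude that $x\in D_{Q_*}$. But then $x$ does lie in a vertex of~$F$.

Let $P$ be the stabiliser of $m$ in~$\Gamma$. Since $D_{pQ}=pD_Q$, property~($*$) holds for $pF$ for every $p\in P$. Moreover, the stabiliser in $P$ of a vertex $Q$ preserves~$D_Q$, and so it is compact. Suppose that $P$ is not compact. Then all $P$-orbits of vertices are infinite. Let $F'$ be the finite set consisting of the vertices of $F$ and all vertices which meet $D_Q$ for some $Q$ in~$F$. By Neumann's lemma~\cite[Lemma~2.3]{neu}, a group with infinite orbits can move any finite set off any other, so there is $p\in P$ such that $pF$ has no vertex in~$F'$.

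Let $Q_0,\dots,Q_r$ be a shortest path from $F$ to $pF$, so that $r\geq1$. If $r=1$, take $x\in D_{Q_0}$. By~($*$) for $pF$, it lies in a vertex of~$pF$. This vertex belongs to~$F'$, a contradiction. If $r\geq2$, take $x\in D_{Q_1}$. By~($*$) for $F$, it lies in a vertex of~$F$. By~($*$) for $pF$, it lies in one of $Q_2,\dots,Q_r$ or in a vertex of~$pF$. Two vertices containing $x$ are equal or adjacent, so the distance from $F$ to $pF$ is at most $r-1$. This is again a contradiction.
\end{proof}

Let $H\leq H'$ be saturated, and let $B$ and $B'$ be tree cuts of $M_H$ and $M_{H'}$. We say that $B'$ \emph{extends} $B$ if $B'\cap M_H=B$, and $gB'$ is constant on $M_H$ for every $g\in H'\setminus H$. This relation is transitive, and it implies that
\begin{equation}\label{eq:same}
\Sigma_{B'}(x,y)=\Sigma_B(x,y)\qquad\text{for all }x,y\in M_H.
\end{equation}

\begin{prop}\label{prop:extend}
If $L$ is $\sigma$-compact, then every tree cut $B$ of $M_H$ extends to a tree cut of~$M_\Gamma$.
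\end{prop}
\begin{proof}
Let $\caK$ be the set of all $C\subseteq N$ such that $C\cap M_H=B$, and $C$ is constant on $gM_H$ for every $g\in\Gamma\setminus H$. It is a closed subset of the compact space $\{0,1\}^N$.

\smallskip
\noindent\textbf{Step 1: $\caK$ contains a cut.} Put $\pi=\pi_{H/K}$ and $C_0=N\cap\pi^{-1}(B)$. Then $C_0\in\caK$. Let $x,y\in N$. If $gC_0$ separates $x$ and~$y$, then the finite set $x\sd y$ meets $gH/K$. So $\Sigma_{C_0}(x,y)$ meets only finitely many cosets~$tH$. Its intersection with $tH$ is the compact set $t\,\Sigma_B(\pi(t^{-1}x),\pi(t^{-1}y))$. Hence $C_0$ is a cut of the $\Gamma$-set~$N$.

\smallskip
\noindent\textbf{Step 2: minimisation.} Only countably many $\Gamma$-orbits $E$ contain a pair of points of~$M_L$. Choose weights $c_E>0$ for these orbits so that $\|C\|=\sum c_E\,n_E(C)$ is finite on~$C_0$. This function is lower semicontinuous, so the set $\caK_0$ of its minimisers on $\caK$ is compact and non-empty.

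Every $C\in\caK_0$ is a cut. Indeed, $\Sigma_C(x,y)$ is compact if $x,y\in M_L$ because $\|C\|<\infty$, and it equals $\Sigma_B(x,y)$ if $x,y\in M_H$. By~\eqref{eq:meet}, the translates of these pairs are the edges of a connected graph on~$N$, so Fact~\ref{fact:cut}(i) applies.

Now well-order the set of \emph{all} $\Gamma$-orbits of pairs in $N$ as $(E_\alpha)_{\alpha<\kappa}$. Let $\caK_{\alpha+1}$ be the set of minimisers of $n_{E_\alpha}$ on~$\caK_\alpha$, and take intersections at limit ordinals. By lower semicontinuity, all these sets are compact and non-empty. Choose $C\in\caK_\kappa$.

\smallskip
\noindent\textbf{Step 3: $C$ is a tree cut of $N$.} Let $g\in\Gamma$ and $D=gC$. There are signs $\varepsilon,\eta$ such that $C^\varepsilon\cap D^\eta$ is disjoint from $M_H\cup gM_H$. For $g\in H$, this holds because $B$ and $gB$ are nested. For $g\notin H$, it holds because $C$ is constant on $gM_H$ and $D$ is constant on~$M_H$. So, on $M_H\cup gM_H$, the set $C^\varepsilon\setminus D^\eta$ agrees with $C^\varepsilon$, and $D^\eta\setminus C^\varepsilon$ agrees with~$D^\eta$. On all other translates of $M_H$ both $C$ and $D$ are constant. Therefore
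\[
C_1=(C^\varepsilon\setminus D^\eta)^\varepsilon\qquad\text{and}\qquad C_2=g^{-1}(D^\eta\setminus C^\varepsilon)^\eta
\]
belong to~$\caK$. Applying~\eqref{eq:uncross} to $C^\varepsilon$ and $D^\eta$ gives
\[
n_E(C_1)+n_E(C_2)+2m_E=2n_E(C)<\infty
\]
for every orbit~$E$. Hence $\|C_1\|+\|C_2\|\leq2\|C\|$, and so $C_1,C_2\in\caK_0$. If $C_1,C_2\in\caK_\alpha$, then the identity for $E=E_\alpha$ shows that $C_1,C_2\in\caK_{\alpha+1}$ and $m_{E_\alpha}=0$. By transfinite induction, $m_E=0$ for all~$E$. Thus $C^\varepsilon\cap D^\eta$ or the opposite corner is empty.

\smallskip
\noindent\textbf{Step 4: passing to $M_\Gamma$.} Let $\nu\colon N\to V(T)$ be the $\Gamma$-map associated to $C$ by Fact~\ref{fact:tree}(i), and write $C=\nu^{-1}(T^+)$ for a half-tree~$T^+$. If $gC=C^-$, then $gC$ is not constant on~$M_H$. So $g\in H$ and $gB=M_H\setminus B$, contrary to Lemma~\ref{lem:sat}(iii). Hence $\Gamma$ acts on $T$ without inversions, and every compact subgroup fixes a vertex. By Lemma~\ref{lem:stab}, one can extend $\nu$, orbit by orbit, to a $\Gamma$-map $M_\Gamma\to V(T)$. The preimage of $T^+$ is a tree cut by Fact~\ref{fact:tree}(ii), and it extends $B$ because $C\in\caK$.
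\end{proof}

\subsection{The decomposition theorem}
\begin{thm}\label{thm:split}
For every t.d.l.c.~group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\dH^1(G,\BiG)\neq0$;
\item[(ii)] $e(G)>1$;
\item[(iii)] $G$ splits over a compact open subgroup, or $G$ is the union of a strictly increasing sequence of compact open subgroups.
\end{itemize}
\end{thm}
\begin{proof}
If $G$ is compact, all three conditions fail. Otherwise $\dH^0(G,\BiG)=0$, and (i)$\Leftrightarrow$(ii) follows from Proposition~\ref{prop:count}. The implication (iii)$\Rightarrow$(ii) follows from~\eqref{eq:rho} and Example~\ref{ex:shell}.

Assume~(ii). If $G$ is locally elliptic, then it is $\sigma$-compact by Fact~\ref{fact:holt}, and (iii) holds. So suppose that it is not, and use the notation of Section~\ref{ss:class}. By Lemma~\ref{lem:sat}(ii), there is a $\sigma$-compact saturated subgroup $H_*\geq G_0$. Let $B_*$ be the tree cut of $M_{H_*}$ given by Proposition~\ref{prop:base}. Consider all $(H,B)$ such that $H\geq H_*$ is saturated and $B$ is a tree cut of $M_H$ extending~$B_*$, ordered by extension.

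Given a non-empty chain $(H_i,B_i)$, put $H=\bigcup H_i$ and $B=\bigcup B_i$. Then $H$ is saturated, $M_H=\bigcup M_{H_i}$ and $B\cap M_{H_i}=B_i$. For $g\in H\setminus H_i$, the set $gB$ is constant on~$M_{H_i}$. As in~\eqref{eq:same}, it follows that $B$ is a cut. If $B$ and $gB$ had four non-empty corners, then so would $B_i$ and $gB_i$ for some~$i$. Thus $(H,B)$ is an upper bound for the chain.

By Zorn's lemma there is a maximal element $(H,B)$. By Lemma~\ref{lem:sat}(ii) and Proposition~\ref{prop:extend}, $H=G$. Let $\nu\colon M\to V(T)$ be associated to $B$ by Fact~\ref{fact:tree}(i). There are no inversions by Lemma~\ref{lem:sat}(iii). Since $B$ extends~$B_*$, every half-tree has infinite preimage under the map $X\to V(T)$, $gK\mapsto\nu(go)$. A vertex of valency one would form a half-tree on its own. Its stabiliser would be compact, and so its preimage would be finite. Hence there is no such vertex, and $G$ splits.
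\end{proof}

\section{Specker's formula}
\subsection{The standard bimodule}
\begin{thm}\label{thm:specker}
For every t.d.l.c.~group $G$ one has, as cardinal numbers,
\[
w(G)=1-\dim_\Q\dH^0(G,\BiG)+\dim_\Q\dH^1(G,\BiG).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:count}, the right-hand side is $d=\dim_\Q\caA/\caA_0$, and one may assume that $d$ and $w(G)$ are infinite. Then $d=|\caA/\caA_0|$ and $w(G)=|\caB(G)|$. Characteristic functions embed $\caB(G)$ in $\caA/\caA_0$, so it remains to prove that $d\leq w(G)$.

If $G$ is compactly generated, then $f\in\caA$ is determined by $f(K)$ and by the finitely supported restriction of $\delta f$ to the edges of a Cayley--Abels graph. So $\caA$ is countable, and we are done. If $G$ is as in Example~\ref{ex:shell}, then $X$ is countable and $d\leq2^{\aleph_0}=w(G)$.

By Theorem~\ref{thm:split}, in the remaining case $G$ splits and is not compactly generated. So the corresponding tree $T$ has a vertex with non-compact stabiliser. Let $T_1$ and $T_2$ be complementary half-trees, and put $P_i=\rho^{-1}(T_i)$ with $\rho$ as in~\eqref{eq:rho}. For $i=1,2$, the complement of $T_i$ contains a vertex $v$ with non-compact stabiliser. The half-tree $T_i$ lies in one component of $T-v$. This component has an infinite $G_v$-orbit, since edge stabilisers are compact. So there are elements $g_{i,q}\in G$, indexed by $q\in\Q$, such that the sets $g_{i,q}P_i$, $q\in\Q$, are pairwise disjoint. For $f\in\caA$ define
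\[
B_i(f)=\bigcup_{q\in\Q}g_{i,q}\big(f^{-1}(q)\cap P_i\big).
\]
Let $E$ be an orbit of pairs in~$X$. A member of $E$ is separated by $f^{-1}(q)\cap P_i$ for at most two values of~$q$, and only if it is separated by $P_i$ or $f$ is not constant on it. Hence
\[
n_E(B_i(f))\leq\sum_{q\in\Q}n_E\big(f^{-1}(q)\cap P_i\big)<\infty,
\]
and $B_i(f)$ is a cut.

Suppose that $f,f'\in\caA$ differ at infinitely many points. Then they differ at infinitely many points $x$ of one of the sets~$P_i$. The corresponding points $g_{i,f(x)}x$ are distinct and lie in $B_i(f)\setminus B_i(f')$. So $f\mapsto(B_1(f),B_2(f))$ maps a set of representatives of $\caA/\caA_0$ injectively to $\caB(G)^2$. This yields $d\leq w(G)^2=w(G)$.
\end{proof}

\subsection{Permutation modules}
An action on a locally finite tree is called \emph{proper} if its vertex stabilisers are compact open.

\begin{thm}\label{thm:level}
Let $G$ be a t.d.l.c.~group with $e(G)=\infty$, and let $\caO$ be a compact open subgroup. The following are equivalent:
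\begin{itemize}
\item[(i)] $\dH^1(G,\Q[G/\caO])$ is finite-dimensional;
\item[(ii)] $G$ acts properly and cocompactly on a locally finite tree $T$, and transitively on~$\partial T$.
\end{itemize}
In this case $\dim_\Q\dH^1(G,\Q[G/\caO])=|\caO\backslash\partial T|-1$.
\end{thm}
\begin{proof}
As $G$ is not compact, $\dH^0(G,\Q[G/\caO])=0$. So, by Proposition~\ref{prop:count}, (i) means that $e=e(G,\caO)$ is finite, and then the dimension is $e-1$.

Assume~(i). Then $G$ is not as in Example~\ref{ex:shell}, where one could take $K_0\geq\caO$. By Theorem~\ref{thm:split}, $G$ splits. Let $T$ be the corresponding tree, and let $v_0$ be a vertex fixed by~$\caO$. For $v\neq v_0$, let $T_v$ be the half-tree of all vertices whose geodesic to $v_0$ contains~$v$. As $v$ runs over a sphere around~$v_0$, these half-trees are pairwise disjoint. The $\caO$-orbits on the sphere are finite, and each orbit $\Omega$ gives an infinite $\caO$-invariant cut $\bigcup_{v\in\Omega}\rho^{-1}(T_v)$. So there are at most $e$ orbits on each sphere. In particular $T$ is locally finite, and the action is proper and cocompact.

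Since $\caO$ is compact, it follows that $\caO$ has at most $e$ orbits on~$\partial T$. They are closed, hence also open. Thus every $G$-orbit $Z$ in $\partial T$ is clopen. If $\partial T$ had an isolated point, then some half-tree would be a ray. All vertices would then have valency two, contrary to $e(G)=\infty$. So $Z$ has at least two points. As $G$ is transitive on edges, every edge lies on a line with both ends in~$Z$. Hence $Z$ is dense, and $Z=\partial T$.

Assume~(ii). Then $G$ is compactly generated, and $\partial T$ is its space of ends. For $\xi\in\partial T$, countably many translates of the compact set $\caO\xi$ cover~$\partial T$. By Baire's theorem $\caO\xi$ has an interior point, so it is open. Therefore $\caO\backslash\partial T$ is finite. Disjoint infinite $\caO$-invariant cuts determine disjoint non-empty $\caO$-invariant sets of ends, so $e\leq|\caO\backslash\partial T|$. Conversely, each $\caO$-orbit is the set of ends of some cut~$A$. Since $A$ has an open stabiliser, $\caO A$ differs from $A$ by a finite set. Removing the finite overlaps of these invariant cuts shows that $e\geq|\caO\backslash\partial T|$.
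\end{proof}

\begin{rem}\label{rem:cmw}
In~\cite[Theorem~3.2]{cmw} it is stated that a non-compact compactly generated group satisfies $\dim_\Q\dH^1(G,\Q[G/\caO])=e(G)-1$ for all sufficiently small~$\caO$. When $e(G)=\infty$, the subgroup chosen in the proof there depends on how many ends are being separated. By Theorem~\ref{thm:level}, the statement fails for the groups in~(ii), such as $\mathrm{SL}_2(\Q_p)$. For all other infinitely-ended groups it holds with arbitrary~$\caO$. Formula~\eqref{eq:cmw} is not affected.
\end{rem}

\appendix
\section{Locally compact groups}
The definition of ends by almost invariant sets (cf.~Section~\ref{ss:ends}) applies to every locally compact group. Abels proved that a compactly generated locally compact group with more than two ends splits over a compact open subgroup~\cite[Struktursatz~5.7 and Korollar~5.8]{ab}. Together with Theorem~\ref{thm:split}, this gives the following.

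\begin{cor}
A locally compact group $G$ with more than two ends splits over a compact open subgroup, or is the union of a strictly increasing sequence of compact open subgroups.
\end{cor}
\begin{proof}
If the identity component $G^\circ$ is compact, then $G$ and $G/G^\circ$ have the same ends, and Theorem~\ref{thm:split} applies to~$G/G^\circ$.

Suppose that $G^\circ$ is not compact. A compact symmetric neighbourhood $C$ of~$1$ then generates a non-compact open subgroup~$H$. Let $A_1,A_2,A_3$ be disjoint almost invariant sets which are not relatively compact. The set $A_iC\setminus A_i$ meets finitely many cosets~$gH$, and $A_i$ is constant on each of the others. So there is $g_i\in G$ such that $A_i\cap g_iH$ is not relatively compact. The compactly generated open subgroup $\langle H,g_1,g_2,g_3\rangle$ therefore has more than two ends. By Abels' theorem it has a compact open subgroup. This subgroup contains~$G^\circ$, a contradiction.
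\end{proof}

\end{document}
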